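\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\coNEXP}{\textup{\textsc{coNExpTime}}}

\begin{document}
\title{Elementary Bounds for Monoidal T-Norm Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monoidal t-norm logic (MTL) is the fuzzy logic of all left-continuous t-norms. Its decidability rests on Dickson's Lemma, and its complexity is a long-standing open problem. The best upper bound in the literature is Ackermannian.

We prove that theoremhood and finite consequence in MTL are in \coNEXP. The proof decomposes $\N^k$ into a disjoint sum of smaller powers of $\N$, as in the analysis of bad sequences by Figueira, Figueira, Schmitz and Schnoebelen, and uses the linear order of truth values to treat all the summands at once. It yields countermodels of doubly exponential size, and we show that this size is sometimes necessary. The upper bounds extend to the involutive, strict and $n$-contractive variants of MTL.
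\end{abstract}

\section{Introduction}

An \emph{MTL-chain} is a commutative monoid $(A,\cdot,1)$ with a total order $\leq$ such that the product is monotone, $1$ is the greatest element, there is a least element $\bot$, and there is an operation $\to$ satisfying
\[
a\cdot b\leq c \iff a\leq b\to c\;.
\]
Formulas are built from variables, $\bot$ and $1$ using $\cdot$, $\to$, $\wedge$ and $\vee$, the last two being read as minimum and maximum. For a finite set $\Gamma$ of formulas, a \emph{countermodel} to $(\Gamma,\varphi)$ is an MTL-chain with a valuation that gives the value $1$ to all of $\Gamma$ but not to $\varphi$. We write $\Gamma\models\varphi$ when there is none. This is the finite consequence relation of the logic MTL of Esteva and Godo~\cite{EG}. Its theorems are the tautologies common to all left-continuous t-norms~\cite{JM}.

\paragraph{Deciding MTL}
The logic of \emph{continuous} t-norms is coNP-complete~\cite{BHMV}, thanks to a structure theorem for its chains. MTL-chains are much less constrained. MTL was first shown decidable through finite countermodels obtained from Dickson's Lemma~\cite{BvA,CMM}, with no bound on their size, and its complexity became a well-known open problem~\cite{Han}. Balasubramanian, Lang and Ramanayake~\cite{BLR} gave the first upper bound, a hyper-Ackermannian one. Balasubramanian, Greati and Ramanayake~\cite{BGR} recently lowered it to an Ackermannian one. This left open whether MTL is elementary, or even primitive-recursive.

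\paragraph{The Size of Minimal Elements}
Given elements $p_1,\dots,p_k$ and $a$ of an MTL-chain, the set
\[
U=\{x\in\N^k\mid p_1^{x[1]}\cdots p_k^{x[k]}\leq a\}
\]
is upward-closed, so it has finitely many minimal elements by Dickson's Lemma. A countermodel can be described by finitely many such sets. If the norms of their minimal elements leave a wide enough gap, then the elements beyond the gap can be dropped, and a smaller countermodel remains.

The minimal elements before the first gap form a controlled bad sequence. The length function theorem of Figueira, Figueira, Schmitz and Schnoebelen~\cite{FFSS} therefore places a gap below an Ackermannian bound, and one cannot do better for arbitrary upward-closed sets. Our sets, however, come from a total order.

\begin{example}\label{ex:mid}
The formula $p\cdot q\to(p^2\vee q^2)$ is a theorem, since $p\cdot q$ is below the square of the larger factor. Thus, if $U$ contains $\langle2,0\rangle$ and $\langle0,2\rangle$, it also contains their midpoint $\langle1,1\rangle$.
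\end{example}

\paragraph{Our Contribution}
We revisit the decomposition into disjoint sums from~\cite{FFSS} in the presence of constraints of this kind. Our results are the following, where $k$ is the number of subformulas of the input.
\begin{itemize}
\item The summands of the decomposition are no longer independent, and a gap occurs below $2^{2^{O(k^3\log k)}}$ (Section~\ref{sec:gap}).
\item If there is a countermodel, there is one with $2^{2^{O(k^3\log k)}}$ elements (Section~\ref{sec:small}).
\item Such a countermodel has a description of exponential length that can be checked in exponential time. Hence \emph{finite consequence in MTL is in} \coNEXP\ (Section~\ref{sec:short}).
\item Some formulas of size polynomial in $n$ have countermodels, but only with more than $2^{2^n}$ elements (Section~\ref{sec:lower}).
\end{itemize}
The last item is about the size of models; we prove no hardness result for the decision problem. The upper bounds hold for a general kind of constraint system, and Section~\ref{sec:app} applies them to other logics.

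\section{Chains and Subsets of $\N^k$}\label{sec:chains}

We assume $k\geq4$ throughout. We write $e_1,\dots,e_k$ for the unit vectors, $|x|$ for the $\ell_1$-norm, and $\leq$ for the product ordering. Minima and congruences of vectors are taken componentwise.

A finite family $\U=(U_\lambda)_\lambda$ of upward-closed subsets of $\N^k$ is \emph{balanced} if, for all labels $\lambda,\mu$ and all $x,x',y,y'\in\N^k$ with $y+y'=x+x'$,
\begin{equation}\label{eq:com}
y\in U_\lambda\text{ and }y'\in U_\mu
\quad\Longrightarrow\quad
x\in U_\lambda\text{ or }x'\in U_\mu\;.
\end{equation}
We say that $x$ \emph{outweighs} $y$, written $x\succeq y$, if $y+w\in U_\lambda$ implies $x+w\in U_\lambda$ for all $\lambda$ and all $w\in\N^k$. This preorder contains $\geq$ and is compatible with addition. It is total: witnesses $w$ for $x\not\succeq y$ and $w'$ for $y\not\succeq x$ would contradict~\eqref{eq:com}, because $(y+w)+(x+w')=(x+w)+(y+w')$.

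Let $A(\U)$ be the quotient of the monoid $\N^k$ by the equivalence associated with $\succeq$, ordered by $[x]\leq[y]$ iff $x\succeq y$.

\begin{lemma}\label{lem:chain}
If $\U$ is a balanced family of nonempty sets, then $A(\U)$ is an MTL-chain. If the minimal elements of these sets have norm at most $H$, then $A(\U)$ has at most $(H+1)^k$ elements.
\end{lemma}
\begin{proof}
The class $[0]$ is greatest, and the class of a vector lying in every $U_\lambda$ is least. By Dickson's Lemma and totality, every nonempty subset of $A(\U)$ has a greatest element. So we can define $[x]\to[y]$ as the greatest $[w]$ with $x+w\succeq y$. For the second claim, $x$ is equivalent to $\min(x,\langle H,\dots,H\rangle)$.
\end{proof}

\paragraph{Systems of Clauses}
An \emph{atom} is an expression $a\in U_\lambda$, where $a$ is a possibly empty sum of unit vectors and of variables ranging over $\N^k$. A \emph{clause} is a universally quantified implication from a conjunction of atoms to a disjunction of atoms; either side may be empty. A \emph{$k$-system} is a finite set of clauses with at most $k$ labels, at most $k$ variables and $k$ atoms per clause, and at most $k$ summands per atom. A \emph{solution} is a balanced family satisfying all the clauses.

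Being balanced is itself expressed by such clauses:
\begin{equation}\label{eq:struct}
\begin{aligned}
x\in U_\lambda&\Rightarrow x+w\in U_\lambda\;,\\
x_1+x_2\in U_\lambda\text{ and }x_3+x_4\in U_\mu
&\Rightarrow x_1+x_3\in U_\lambda\text{ or }x_2+x_4\in U_\mu\;.
\end{aligned}
\end{equation}
Indeed, every equality $y+y'=x+x'$ in $\N^k$ has a refinement of this shape, with $x_1=\min(x,y)$.

Let $\Phi$ be a set of $k$ formulas that contains $\Gamma\cup\{\varphi,\bot,1\}$ and is closed under subformulas; we pad it with fresh variables when a larger $k$ is needed. We use $\Phi$ both for the coordinates and for the labels. The $k$-system $\mathcal S(\Gamma,\varphi)$ consists of the following conditions, for all instances whose subscripts are in $\Phi$. Each equivalence stands for two or three clauses.
\begin{gather}
e_\psi\in U_\psi\;,\qquad
x\in U_\psi\text{ and }w+e_\psi\in U_\lambda\Rightarrow w+x\in U_\lambda\;,\label{eq:cut}\\
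e_\psi+e_\chi\in U_{\psi\cdot\chi}\;,\qquad
w+e_\psi+e_\chi\in U_\lambda\Rightarrow w+e_{\psi\cdot\chi}\in U_\lambda\;,\label{eq:prod}\\
x\in U_{\psi\to\chi}\Leftrightarrow x+e_\psi\in U_\chi\;,\label{eq:imp}\\
\begin{aligned}
x\in U_{\psi\wedge\chi}&\Leftrightarrow x\in U_\psi\text{ and }x\in U_\chi\;,\\
x\in U_{\psi\vee\chi}&\Leftrightarrow x\in U_\psi\text{ or }x\in U_\chi\;,
\end{aligned}\label{eq:lat}\\
e_\bot\in U_\lambda\;,\qquad 0\in U_\psi\ \ (\psi\in\Gamma\cup\{1\})\;,\qquad 0\notin U_\varphi\;.\label{eq:goal}
\end{gather}

\begin{proposition}\label{prop:sys}
There is a countermodel to $(\Gamma,\varphi)$ iff $\mathcal S(\Gamma,\varphi)$ has a solution. For every solution $\U$, the valuation $p\mapsto[e_p]$ in $A(\U)$ is a countermodel.
\end{proposition}
\noindent The proof is routine and is given in Appendix~\ref{app:sys}.

\section{Gaps Between Minimal Elements}\label{sec:gap}

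Fix a balanced family $\U$ over $\N^k$ with at most $k$ labels. There is no bound on all its minimal elements. In two coordinates, for instance, the half-space $L\,x[1]+x[2]\geq2L$ is balanced and has the minimal elements $\langle2,0\rangle$, $\langle1,L\rangle$ and $\langle0,2L\rangle$. We can only hope to bound the position of a gap.

\paragraph{Decomposing $\N^k$}
In~\cite{FFSS}, the vectors that are not above a given one are sorted into regions where one coordinate is fixed, and the regions are treated as a disjoint sum of copies of $\N^{k-1}$. In the worst case the summands are exhausted one after the other, and the norm reached in one summand determines the number of pieces into which the next one splits. Each dimension then costs a level of the Fast Growing Hierarchy.

We too fix the coordinates that have already been bounded, and obtain one summand for each vector $q$ of values they can take. Two facts let us handle these summands together. First, $\succeq$ is total, so the same coordinates, namely the heaviest remaining ones, can be bounded next in every summand. Second, the bounds needed in the different summands fall into few orders of magnitude.

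To state the second fact, fix a coordinate $c$. For $q\in\N^k$ with $q[c]=0$, define the \emph{height}
\[
t_\lambda(q)=\min\{t\in\N\mid q+te_c\in U_\lambda\}\in\N\cup\{\infty\}\;.
\]
Let $h$ be the least power of two greater than $k$, so that $h\leq2k$.

\begin{lemma}[Few Scales]\label{lem:scales}
Fix $\lambda$, $c$ and $M\geq1$. There are no vectors $q_0,\dots,q_k$ of norm at most $M$, pairwise congruent modulo $h^2$, whose heights are finite, positive, and satisfy
\[
t_\lambda(q_{i+1})>8k^3(2M)^k\,t_\lambda(q_i)\qquad(0\leq i<k)\;.
\]
\end{lemma}
\noindent Thus the number of orders of magnitude does not depend on $M$, although the number of summands does. The proof is in Appendix~\ref{app:scales}.

We now carry out the decomposition. Put
\[
N=k^2(2k)^{2k}\;,\qquad E=3k^2(2N+1)\;,\qquad
H_k=2^{E^{k(k+1)}}=2^{2^{O(k^3\log k)}}\;.
\]

\begin{theorem}[Gap]\label{thm:gap}
There is a set $B\subseteq\N^k$ of vectors of norm at most $H_k$, containing $0$ and the unit vectors, with the following property. If a minimal element of some $U_\lambda$ is below a sum of $k^2$ elements of $B$, then it belongs to $B$.
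\end{theorem}
\begin{proof}
\emph{Grouping the coordinates.}
Renumber the coordinates so that $e_1\succeq\dots\succeq e_k$. For $i<k$, let $r_i$ be the least $r\geq1$ with $re_{i+1}\succeq e_i$, or $\infty$ if there is none. Let $\rho_s=2^{E^{(k+1)s}}$. One of the $k$ intervals $(\rho_s,\rho_{s+1}]$, $0\leq s<k$, contains none of the $k-1$ ratios $r_i$. Call it $(\rho,H]$, so that $\rho\geq2$ and $H=\rho^{E^{k+1}}\leq H_k$.

Cut $1,\dots,k$ into consecutive \emph{blocks}, with a cut after each $i$ such that $r_i>H$. The ratios inside a block are at most $\rho$. If $c$ is the last coordinate of a block, then
\begin{align}
\rho^ke_c\succeq e_i\succeq e_c&\quad\text{for every $i$ in that block,}\label{eq:in}\\
e_c\succeq z&\quad\text{for every $z$ supported on later blocks with $|z|\leq H$.}\label{eq:out}
\end{align}
For~\eqref{eq:out} with $c<k$, note that $He_{c+1}\not\succeq e_c$, so $e_c\succeq He_{c+1}\succeq z$ by totality.

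\emph{Choosing one bound per block.}
For $b=1,2,\dots$ we choose a number $R_b\leq\rho^{E^b}$. Let $c$ be the last coordinate of block $b$, and put
\[
S=\rho^{E^{b-1}}\;,\qquad M=k^3S\;,\qquad\gamma=S^{3k^2}\;.
\]
Since $k\geq4$ and $S\geq\rho\geq2$, we have $2M\leq S^{2k}$ and $8k^3\leq S^{k^2}$. Therefore
\begin{equation}\label{eq:gamma}
\gamma\geq8k^3(2M)^k\qquad\text{and}\qquad\gamma\geq S^{2k+1}\geq k^2\rho^k+1\;.
\end{equation}
Consider the heights $t_\lambda(q)$ in direction $c$, for all labels $\lambda$ and all $q$ of norm at most $M$ supported on the blocks before $b$. Suppose that each of the intervals $(\gamma^{2i+1},\gamma^{2i+2}]$, $0\leq i\leq N$, contained such a height. There are at most $k(h^2)^k\leq N/k$ pairs of a label and a residue class modulo $h^2$. So $k+1$ of these heights would share their label and class, against Lemma~\ref{lem:scales}. Hence one of the intervals contains no such height. We call it $(R_b,\gamma R_b]$, and indeed $1\leq R_b\leq\gamma^{2N+1}=\rho^{E^b}$.

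\emph{Checking the gap.}
Write $|x|_b$ for the sum of the coordinates of $x$ in block $b$, and let
\[
B=\{x\in\N^k\mid |x|_b\leq R_b\text{ for all }b\}\;.
\]
Any $x$ below a sum of $k^2$ elements of $B$ has $|x|_b\leq k^2R_b$ for all $b$, and so $|x|\leq k^3\rho^{E^k}\leq H$.

Assume that such an $x$ is minimal in $U_\lambda$. Fix $b$, with $c$, $M$, $\gamma$ as above. Write $x=q+y+z$, where $q$, $y$ and $z$ are supported before, on, and after block $b$. Then $|q|\leq M$. By~\eqref{eq:in} and~\eqref{eq:out}, the vector $q+(\rho^k|y|+1)e_c$ outweighs $x$, so it is in $U_\lambda$. With~\eqref{eq:gamma} this gives
\[
t_\lambda(q)\leq\rho^kk^2R_b+1\leq\gamma R_b\;,
\]
and thus $t_\lambda(q)\leq R_b$ by the choice of $R_b$. If we had $|y|>t_\lambda(q)$, then for any $i$ with $y[i]>0$ we would get $x-e_i\succeq q+(|y|-1)e_c\in U_\lambda$ from~\eqref{eq:in}, against the minimality of $x$. So $|x|_b=|y|\leq R_b$. As $b$ was arbitrary, $x\in B$.
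\end{proof}

\section{Upper Bound}

We first use the gap to shrink solutions (Section~\ref{sec:small}). We then compress them into certificates of exponential length (Section~\ref{sec:short}).

\subsection{Small Solutions}\label{sec:small}

\begin{proposition}\label{prop:small}
A solvable $k$-system has a solution whose minimal elements all have norm at most $H_k$.
\end{proposition}
\begin{proof}
Let $\U$ be a solution and take $B$ from Theorem~\ref{thm:gap}. Let $U'_\lambda$ be the upward closure of $U_\lambda\cap B$. We show that $\U'$ satisfies each clause of the system and of~\eqref{eq:struct}.

Suppose that an assignment $\xi$ of the variables makes all the premises $a_i\in U'_{\lambda_i}$ of the clause true. Choose $y_i\in U_{\lambda_i}\cap B$ with $y_i\leq a_i(\xi)$, and let $Y=\sum_iy_i$. Define $\xi'$ by replacing the value of each variable with its minimum with $Y$. Then $a_i(\xi')\geq\min(a_i(\xi),Y)\geq y_i$, so $\xi'$ makes the premises true in $\U$.

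Hence $b(\xi')\in U_\mu$ for some atom $b\in U_\mu$ of the conclusion. Each of the at most $k$ summands of $b(\xi')$ is a unit vector or is below $Y$. So $b(\xi')$ is below a sum of $k^2$ elements of $B$, and a minimal element of $U_\mu$ below $b(\xi')$ belongs to $B$. Since $b(\xi)\geq b(\xi')$, we obtain $b(\xi)\in U'_\mu$.
\end{proof}

\subsection{Short Descriptions}\label{sec:short}

Partition $\{0,\dots,H_k\}$ from left to right into intervals $[\alpha,\beta]$, where
\[
\beta=\min\bigl(H_k,\ \alpha+\lfloor\alpha/(k+1)\rfloor\bigr)\;.
\]
The left endpoints grow by a factor of at least $1+1/(k+1)$, so there are $O(k\log H_k)$ intervals. A \emph{cell} is a product of $k$ of them. There are $2^{k^{O(1)}}$ cells, and on each of them a balanced set agrees with a half-space.

\begin{lemma}\label{lem:cell}
Let $U$ belong to a balanced family and let $C$ be a cell. There is an affine form $\ell$, with integer coefficients of $O(k\log H_k)$ bits, such that $U\cap C=\{x\in C\mid\ell(x)\geq0\}$.
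\end{lemma}
\noindent The proof is in Appendix~\ref{app:cell}.

We also need Kannan's theorem~\cite{Kan}: whether a system of linear inequalities of bit length $L$ in $d$ unknowns has an integer solution can be decided in time $d^{O(d)}L^{O(1)}$.

\begin{proposition}\label{prop:nexp}
Solvability of a $k$-system with $s$ clauses can be decided in nondeterministic time $s\cdot2^{k^{O(1)}}$.
\end{proposition}
\begin{proof}
Guess a form $\ell_{\lambda,C}$, of the size given by Lemma~\ref{lem:cell}, for each label and each cell. Write $\hat x=\min(x,\langle H_k,\dots,H_k\rangle)$, and declare $x\in U_\lambda$ iff $\ell_{\lambda,C}(\hat x)\geq0$ for the cell $C$ containing $\hat x$. If the system is solvable, then some guess defines a solution, by Proposition~\ref{prop:small} and Lemma~\ref{lem:cell}.

It remains to test a guess against the given clauses and those of~\eqref{eq:struct}. Split $\N^k$ according to the cell of $\hat x$ and to the set of coordinates of $x$ that exceed $H_k$. This presents $U_\lambda$ and its complement as unions of $2^{k^{O(1)}}$ sets, each defined by linear inequalities of bit length $2^{k^{O(1)}}$. A clause is violated when some assignment puts its premises in their sets and its conclusions in the complements. Once a piece is selected for each of the at most $k$ atoms, this is an integer program with at most $k^2$ unknowns. We solve all these programs with Kannan's algorithm, and accept if none is feasible.
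\end{proof}

\paragraph{Main Result}
Proposition~\ref{prop:sys} reduces the existence of a countermodel to a $k$-system with $O(k^2)$ clauses. Propositions~\ref{prop:small} and~\ref{prop:nexp}, with Lemma~\ref{lem:chain}, now give the following.

\begin{theorem}\label{thm:main}
Finite consequence, and in particular theoremhood, in MTL is in \coNEXP. If $\Gamma\cup\{\varphi\}$ has $k$ subformulas and $\Gamma\not\models\varphi$, then there is a countermodel with $2^{2^{O(k^3\log k)}}$ elements.
\end{theorem}

\section{Lower Bound}\label{sec:lower}

Neither exponential can be removed from our bound on countermodels, and so the same is true of Theorem~\ref{thm:gap}. In particular, an algorithm that writes a countermodel out in full cannot run in exponential time.

\begin{theorem}\label{thm:lower}
There are formulas $\varphi_n$ of size polynomial in $n$ that are not theorems of MTL, and all of whose countermodels have more than $2^{2^n}$ elements.
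\end{theorem}

We build a polytope with exponentially many directions $z_i$, and force a step along $z_{i+1}$ to be worth about two steps along $z_i$. No linear weight behaves in this way. Condition~\eqref{eq:com}, however, only requires the weight to be additive on parallelograms.

\paragraph{A Polytope}
For $0\leq i\leq2^n$, let $z_i\in\{0,1\}^{2(n+2)}$ consist of two halves. The half numbered $i\bmod2$ holds a $1$ followed by the $n+1$ binary digits of $i$, and the other half is zero. For $a,a'\in\Z$, put
\[
\Omega(az_i+a'z_{i+1})=a2^i+a'2^{i+1}\;.
\]
This is well defined, since a nonzero half determines both its multiplier and its index.

Take a Boolean circuit of fan-in two and polynomial size that reads the $n$ digits of a number $i<2^n$ and computes $z_i$, $z_{i+1}$, and all products of two input digits. Let $c(i)\in\{0,1\}^G$ list the values of its $G$ gates, inputs included. There are coordinate projections $Z$ and $Z'$ with $Zc(i)=z_i$ and $Z'c(i)=z_{i+1}$. Moreover,
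\begin{equation}\label{eq:sidon}
c(i)+c(i')\text{ determines }\{i,i'\}\;.
\end{equation}
Indeed, the sum shows in which digits $i$ and $i'$ differ. If there is such a digit, the products with it spell out the number in which it equals $1$.

Let $P$ be the following set of integer points $(j,c,w)$, where the \emph{mode} $j\in\{1,2,3\}$ is encoded as a unit vector of $\Z^3$:
\begin{align*}
&(1,\,c,\,2Zc)\ \text{ and }\ (2,\,c,\,Z'c)&&\text{for all }c\in\{0,1\}^G\;,\\
&(3,\,c(i),\,az_i+a'z_{i+1})&&\text{for all }i<2^n\text{ and }a,a'\in\{0,1,2\}\;.
\end{align*}
The set $P$ consists of the integer solutions of polynomially many inequalities with bounded coefficients. To see this, bound the mode coordinates and $c$ by $[0,1]$ and $w$ by $[0,2]$, and require the mode coordinates to sum to $1$. Every remaining condition says that, if certain Boolean coordinates have given values, then a short linear equation holds. In mode $3$, these are the gate conditions, and the conditions that a coordinate of $w$ equals the first coordinate of its half where $Zc+Z'c$ has a $1$, and is $0$ elsewhere. Such a condition becomes two inequalities, each relaxed by a constant times the number of Boolean coordinates that lack their given value.

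Define the \emph{weight} $f\colon P\to\Z$ to be $0$ in modes $1$ and $2$, and
\begin{equation}\label{eq:f}
f(3,c(i),w)=\Omega(w-2z_i)=\Omega(w-z_{i+1})=\Omega(w)-2^{i+1}\;.
\end{equation}
A \emph{move} is a vector that changes only the mode, or one of the vectors $\pm(0,e_g,2Ze_g)$ and $\pm(0,e_g,Z'e_g)$ for a gate $g$.

\begin{lemma}\label{lem:weight}
If $y+y'=x+x'$ with all four points in $P$, then $f(y)+f(y')=f(x)+f(x')$. If two points of $P$ differ by a move, they have the same weight.
\end{lemma}
\begin{proof}
We may assume that $x$ has the mode of $y$, and $x'$ that of $y'$. If neither mode is $3$, all four weights vanish. If the modes are $3$ and $1$, then the linear map $w-2Zc$ vanishes at $y'$ and $x'$. It thus agrees at $y$ and $x$, and $f(y)=f(x)$ by~\eqref{eq:f}. For modes $3$ and $2$, use $w-Z'c$. If both modes are $3$, then by~\eqref{eq:sidon} we may assume that $x$ has the index of $y$, and $x'$ that of $y'$. Then $f(y)-f(x)$ and $f(x')-f(y')$ are both the value of $\Omega$ on the last component of $y-x=x'-y'$.

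A move that keeps the mode preserves $w-2Zc$ or $w-Z'c$, hence the weight. Two points that differ only in their mode both have weight $0$, again by~\eqref{eq:f}.
\end{proof}

\paragraph{The Formula}
Let $P\subseteq\Z^d$ be defined by $\ell_1\geq0,\dots,\ell_r\geq0$, where $\ell_j(y)=y[j]$ for $j\leq d$. By including one redundant inequality, we arrange that $\ell_1+\dots+\ell_r$ is a constant $K$, polynomial in $n$. The affine map $\sigma=(\ell_1,\dots,\ell_r)$ is injective and sends $P$ into $\N^r$.

We use the variables $p_1,\dots,p_r$ and $\varepsilon$. Write $p^x=p_1^{x[1]}\cdots p_r^{x[r]}$, and $m_y=p^{\sigma(y)}$ for $y\in P$. Each move changes $\sigma$ by a fixed vector $v$, with positive and negative parts $v^+$ and $v^-$. Let $\theta$ be the product of the formulas $p^{v^-}\to p^{v^+}$ over all moves. Put $L=G+2$, $o=(1,0,0)$, $y_0=(3,c(0),0)$ and $y_1=(3,c(0),z_0)$. The formula
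\[
\varphi_n=(\theta^{2L}m_o\to m_o\varepsilon)\ \vee\
(m_{y_0}\varepsilon^2\to m_{y_1})\ \vee\
(m_{y_1}\to m_{y_0}\varepsilon^4)
\]
has polynomial size, with all powers written out.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{There is a countermodel.}
For $x\in\Z^r$, let $\delta(x)$ be the tuple whose first entry is $\sum_jx[j]-K$ and whose other entries are $x[j]-\ell_j(x[1],\dots,x[d])$ for $j\leq r$. The map $\delta$ is affine, it vanishes on $\sigma(\Z^d)$, and its zeros in $\N^r$ form $\sigma(P)$. Let $U\subseteq\N^r\times\N$ contain $(x,t)$ iff
\[
\delta(x)>_{\mathrm{lex}}0\;,\qquad\text{or}\qquad
x=\sigma(y)\text{ with }y\in P\text{ and }t+3f(y)\geq1\;.
\]
This set is upward-closed, because of the first entry of $\delta$. In a violation of~\eqref{eq:com}, two lexicographically nonnegative values of $\delta$ would have the same sum as two nonpositive ones, so all four would vanish. By Lemma~\ref{lem:weight}, the values of $t+3f$ would then have equal sums on both sides, which is impossible. So $U$ is balanced, and Lemma~\ref{lem:chain} provides a chain. Send $p_1,\dots,p_r,\varepsilon$ to the classes of the unit vectors.

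Moves preserve $\delta$, and they preserve $f$ within $P$, so $\theta$ has value $1$. The points $o$, $y_0$, $y_1$ have weights $0$, $-2$, $-1$. Hence $(\sigma(y),t)\in U$ holds for them exactly when $t\geq1$, $t\geq7$ and $t\geq4$ respectively. The three disjuncts of $\varphi_n$ therefore fail, as one sees by multiplying both sides by $1$, $\varepsilon^4$ and $\varepsilon^3$ respectively.

\emph{Every countermodel is large.}
Fix a countermodel, and identify formulas with their values. Then
\begin{equation}\label{eq:three}
m_o\varepsilon<\theta^{2L}m_o\;,\qquad
m_{y_0}\varepsilon^4<m_{y_1}<m_{y_0}\varepsilon^2\;.
\end{equation}
A common factor can be cancelled from a strict inequality, and any factor can be added to a weak one. This gives the following principle.
\begin{quote}
$(*)$ A strict inequality between two monomials implies the weak one between any two monomials whose exponent vectors have the same difference.
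\end{quote}
If $y,y'\in P$ differ by a move, then $\theta m_y\leq m_{y'}$. Consequently, any two points $y,y'$ that are joined to $o$ by at most $L$ moves inside $P$ satisfy
\begin{equation}\label{eq:near}
m_{y'}\varepsilon<m_y\;.
\end{equation}
Otherwise we would have $\theta^{2L}m_o\leq\theta^Lm_y\leq\theta^Lm_{y'}\varepsilon\leq m_o\varepsilon$, against~\eqref{eq:three}. This applies to $(3,c(i),2z_i)$, which is reached through mode $1$, and to $(3,c(i),z_{i+1})$, which is reached through mode $2$.

Let $a_0=2$, $b_0=4$, $a_{i+1}=2a_i-1$ and $b_{i+1}=2b_i+1$. We claim that
\begin{equation}\label{eq:ind}
m_y\varepsilon^{b_i}\leq m_{y'}\leq m_y\varepsilon^{a_i}
\qquad\text{for all $y,y'\in P$ with $y'-y=(0,0,z_i)$.}
\end{equation}
For $i=0$ this follows from~\eqref{eq:three} and $(*)$. Assume it for some $i<2^n$. Let $u$, $u'$, $u''$ be the monomials of the points $(3,c(i),w)$ for $w=0$, $2z_i$, $z_{i+1}$. Two applications of~\eqref{eq:ind} give $u\varepsilon^{2b_i}\leq u'\leq u\varepsilon^{2a_i}$. By~\eqref{eq:near} we have $u'\varepsilon<u''$ and $u''\varepsilon<u'$. Hence
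\begin{equation}\label{eq:step}
u\varepsilon^{2b_i+1}<u''\qquad\text{and}\qquad u''\varepsilon<u\varepsilon^{2a_i}\;,
\end{equation}
and $(*)$ yields~\eqref{eq:ind} for $i+1$.

From~\eqref{eq:step} we also get $\varepsilon^{2b_i+2}<\varepsilon^{2a_i}$. Once two consecutive powers of $\varepsilon$ agree, all later ones do, so $1,\varepsilon,\dots,\varepsilon^{2a_i}$ are distinct. Since $a_i=2^i+1$, taking $i=2^n-1$ finishes the proof.
\end{proof}

\section{Applications}\label{sec:app}

Both bounds of Theorem~\ref{thm:main} carry over to several related problems, either by a reduction or by adding clauses to $\mathcal S(\Gamma,\varphi)$. As usual, consequence in an axiomatic extension of MTL is evaluated over the MTL-chains that satisfy its axioms.

\subsection{Universal Theories}

\begin{question}
How hard is it to decide whether a universal first-order sentence holds in all MTL-chains?
\end{question}
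\noindent The one-element chain is checked directly. To refute the sentence in another chain, guess the truth values of its atoms $\psi\leq\chi$. Let $\Gamma$ contain $\psi\to\chi$ for the true atoms, and let $\varphi$ be the disjunction of $\psi\to\chi$ over the false ones, or $\bot$ if there are none. The guess can be realised iff $\Gamma\not\models\varphi$. The universal theory is therefore in \coNEXP.

The same holds for totally ordered commutative monoids whose unit is the greatest element. By Dickson's Lemma, a finitely generated one becomes an MTL-chain when an absorbing least element is added.

\subsection{Axioms on Products}

Many extensions of MTL correspond to classes of chains defined by universal sentences
\begin{equation}\label{eq:ax}
r_1=\bot\text{ and }\dots\text{ and }r_l=\bot
\quad\Longrightarrow\quad
s_1\leq t_1\text{ or }\dots\text{ or }s_m\leq t_m\;,
\end{equation}
where all the terms are products of variables and $\bot$. Examples are the strict logic SMTL, with $p^2=\bot\Rightarrow p\leq\bot$, and the $n$-contractive logics $\mathrm{C}_n\mathrm{MTL}$, with $p^{n-1}\leq p^n$. The extensions by the axioms $(\mathit{wmn})^n$ considered in~\cite{BLR} also have this form. For all of these, \cite{BGR} gives Ackermannian bounds.

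\begin{question}
What is the complexity of an extension given by finitely many sentences~\eqref{eq:ax}?
\end{question}
\noindent Read products as sums of vector variables and $e_\bot$. For all labels $\lambda_1,\dots,\lambda_m$, add the clause
\[
\bigwedge_j r_j\in U_\bot\ \text{ and }\ \bigwedge_i t_i+w_i\in U_{\lambda_i}
\quad\Longrightarrow\quad\bigvee_i s_i+w_i\in U_{\lambda_i}\;.
\]
The family that Appendix~\ref{app:sys} extracts from a chain satisfying~\eqref{eq:ax} satisfies these clauses. Conversely, suppose that~\eqref{eq:ax} fails in $A(\U)$. Then each $r_j$ is in $U_\bot$, and each $s_i\not\succeq t_i$ has witnesses $\lambda_i$ and $w_i$, so one of the clauses is violated. After padding $\Phi$ we have a $k$-system, and Theorem~\ref{thm:main} holds for every such extension.

\subsection{Involutive Negation}

Write $\neg\psi$ for $\psi\to\bot$. The logic IMTL adds the axiom $\neg\neg p\to p$. We claim that $\varphi$ follows from $\Gamma$ in IMTL iff
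\[
\Gamma\cup\{\neg\neg\psi\to\psi\mid\psi\in\Phi\}\models\varphi\;.
\]
An involutive countermodel satisfies the additional premises. Conversely, in any MTL-chain the elements fixed by $\neg\neg$ form an involutive chain, with the same order, constants and implication, and with the product $\neg\neg(a\cdot b)$; this is the image of the double negation nucleus~\cite{GJKO}. If all the formulas of $\Phi$ take their values in this image, then these values do not change when they are computed there. So Theorem~\ref{thm:main} holds for IMTL.

\section{Related Work}

\paragraph{Bounds for MTL}
The decidability proof is due to Ono, following Blok and van Alten~\cite{BvA}; see~\cite{CMM}. The bounds of~\cite{BLR,BGR} come from proof search in hypersequent calculi, combined with length function theorems. They apply to all analytic extensions of $\mathrm{FL}_{\mathrm{ew}}$, the logic of which MTL is the totally ordered version, whereas our argument needs the total order. Without it, finite consequence is \textsc{Tower}-complete~\cite{Tan}. Galatos, Greati, Ramanayake and St.~John~\cite{GGRS} study the complexity of many other substructural logics through well-quasi-orders. Theorem~\ref{thm:lower} contrasts with {\L}ukasiewicz logic, where countermodels of exponential size suffice~\cite{Agu}.

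\paragraph{Ordered Monoids}
Evans et al.~\cite{EKMMW} and Vetterlein~\cite{Vet} study totally ordered commutative monoids through preorders on $\N^k$. The positive vectors of Appendix~\ref{app:walks} are close to Vetterlein's direction cones. Draisma, Metcalfe and Santschi~\cite{DMS} recently proved that the universal theory of totally ordered commutative monoids is decidable. That theorem covers monoids whose unit need not be the greatest element, in a language without implication.

\paragraph{Sources of the Techniques}
The decomposition into disjoint sums comes from~\cite{FFSS}, and the search for a gap between small and large quantities is in the spirit of Rackoff~\cite{Rac}. Section~\ref{sec:chains} follows the usual construction of algebras from sequents~\cite{BvA,GJKO}. Condition~\eqref{eq:com} is Avron's communication rule, which is part of the calculus for MTL of Baaz, Ciabattoni and Montagna~\cite{BCM}. For a single set it is the $2$-asummability of threshold logic~\cite{Mur}. Lemma~\ref{lem:order} is an easy relative of Steinitz's rearrangement lemma. Geometrically growing cells were used by Hayes and Larman~\cite{HL} to count the vertices of knapsack polytopes. In the terms of additive combinatorics~\cite{TV}, the codes $c(i)$ form a Sidon set and $f$ is a Freiman homomorphism.

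\section{Conclusion}

MTL is decidable in elementary time, and the Ackermannian bounds attached to Dickson's Lemma are far from being reached in this instance. The total order is used in two ways:
\begin{itemize}
\item it couples the summands of the decomposition, which gives countermodels of doubly exponential size, a size that cannot be avoided;
\item it makes these countermodels linear on each of exponentially many cells, which gives the \coNEXP\ algorithm.
\end{itemize}
Both steps apply to any system of clauses over balanced families, and so to any other logic whose chains can be described by one.

\begin{thebibliography}{99}\small
\bibitem{Agu} S.~Aguzzoli. An asymptotically tight bound on countermodels for {\L}ukasiewicz logic. \emph{Int. J. Approx. Reason.} 43, 2006.
\bibitem{BCM} M.~Baaz, A.~Ciabattoni, F.~Montagna. Analytic calculi for monoidal t-norm based logic. \emph{Fund. Inform.} 59, 2004.
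\bibitem{BHMV} M.~Baaz, P.~H\'ajek, F.~Montagna, H.~Veith. Complexity of t-tautologies. \emph{Ann. Pure Appl. Logic} 113, 2002.
\bibitem{BGR} A.~R. Balasubramanian, V.~Greati, R.~Ramanayake. Hypersequent calculi have Ackermannian complexity. arXiv:2602.19229, 2026.
\bibitem{BLR} A.~R. Balasubramanian, T.~Lang, R.~Ramanayake. Decidability and complexity in weakening and contraction hypersequent substructural logics. \emph{LICS 2021}. arXiv:2104.09716.
\bibitem{BvA} W.~J. Blok, C.~J. van Alten. The finite embeddability property for residuated lattices, pocrims and BCK-algebras. \emph{Algebra Universalis} 48, 2002.
\bibitem{CMM} A.~Ciabattoni, G.~Metcalfe, F.~Montagna. Algebraic and proof-theoretic characterizations of truth stressers for MTL and its extensions. \emph{Fuzzy Sets Syst.} 161, 2010.
\bibitem{DMS} J.~Draisma, G.~Metcalfe, S.~Santschi. The space of preorders on a commutative monoid. arXiv:2607.07473, 2026.
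\bibitem{EG} F.~Esteva, L.~Godo. Monoidal t-norm based logic: towards a logic for left-continuous t-norms. \emph{Fuzzy Sets Syst.} 124, 2001.
\bibitem{EKMMW} K.~Evans, M.~Konikoff, J.~J. Madden, R.~Mathis, G.~Whipple. Totally ordered commutative monoids. \emph{Semigroup Forum} 62, 2001.
\bibitem{FFSS} D.~Figueira, S.~Figueira, S.~Schmitz, Ph.~Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's Lemma. \emph{LICS 2011}, 269--278.
\bibitem{GGRS} N.~Galatos, V.~Greati, R.~Ramanayake, G.~St.~John. Complexities of well-quasi-ordered substructural logics. arXiv:2504.21674, 2025.
\bibitem{GJKO} N.~Galatos, P.~Jipsen, T.~Kowalski, H.~Ono. \emph{Residuated Lattices: An Algebraic Glimpse at Substructural Logics}. Elsevier, 2007.
\bibitem{Han} Z.~Hanikov\'a. Complexity of some language fragments of fuzzy logics. \emph{Soft Comput.} 21, 2017.
\bibitem{HL} A.~C. Hayes, D.~G. Larman. The vertices of the knapsack polytope. \emph{Discrete Appl. Math.} 6, 1983.
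\bibitem{JM} S.~Jenei, F.~Montagna. A proof of standard completeness for Esteva and Godo's logic MTL. \emph{Studia Logica} 70, 2002.
\bibitem{Kan} R.~Kannan. Minkowski's convex body theorem and integer programming. \emph{Math. Oper. Res.} 12, 1987.
\bibitem{Mur} S.~Muroga. \emph{Threshold Logic and Its Applications}. Wiley, 1971.
\bibitem{Rac} C.~Rackoff. The covering and boundedness problems for vector addition systems. \emph{Theor. Comput. Sci.} 6, 1978.
\bibitem{Tan} H.~Tanaka. Tower-complete problems in contraction-free substructural logics. \emph{CSL 2023}.
\bibitem{TV} T.~Tao, V.~Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.
\bibitem{Vet} T.~Vetterlein. On positive commutative tomonoids. \emph{Algebra Universalis} 75, 2016.
\end{thebibliography}

\appendix
\section{Deferred Proofs}

\subsection{Proof of Proposition~\ref{prop:sys}}\label{app:sys}

Let $v$ be the valuation of a countermodel. Put $v(x)=\prod_{\psi\in\Phi}v(\psi)^{x[\psi]}$ and $U_\lambda=\{x\mid v(x)\leq v(\lambda)\}$. These sets are upward-closed because $1$ is greatest. In the second clause of~\eqref{eq:struct}, the first conclusion holds if $v(x_3)\leq v(x_2)$, and the second holds otherwise. Conditions \eqref{eq:cut}--\eqref{eq:goal} follow directly from the definition of a countermodel.

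Conversely, let $\U$ be a solution. Its sets are nonempty, so $A(\U)$ is an MTL-chain. By~\eqref{eq:cut},
\[
x\in U_\psi\iff x\succeq e_\psi\iff[x]\leq[e_\psi]\;.
\]
With this equivalence, \eqref{eq:prod} says that $[e_{\psi\cdot\chi}]=[e_\psi]\cdot[e_\chi]$, and \eqref{eq:imp} says that $[e_{\psi\to\chi}]=[e_\psi]\to[e_\chi]$. Likewise \eqref{eq:lat} identifies the minima and maxima, and \eqref{eq:goal} makes $[e_\bot]$ least and $[e_1]$ greatest. By induction, every $\psi\in\Phi$ has the value $[e_\psi]$. This value is $1$ iff $0\in U_\psi$, so we have a countermodel by~\eqref{eq:goal}.\qed

\subsection{Closed Walks}\label{app:walks}

Let $U$ belong to a balanced family, and let $D=\N^k\setminus U$. Call $z\in\Z^k$ \emph{positive} if $x\in U$ and $x+z\in\N^k$ imply $x+z\in U$. Equivalently, a step by $-z$ inside $\N^k$ never leaves $D$.

\begin{lemma}\label{lem:pos}
\begin{enumerate}
\item If $u\in U$, $d\in D$ and $u-d=mz$, with $z\in\Z^k$ and an integer $m\geq1$, then $z$ is positive.
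\item Both $U$ and $D$ are closed under integer midpoints.
\end{enumerate}
\end{lemma}
\begin{proof}
Among $d,d+z,\dots,d+mz$ there is some $d'\in D$ with $d'+z\in U$. If $x\in U$ and $x+z\in\N^k$, then applying~\eqref{eq:com} to $(d'+z)+x=d'+(x+z)$ gives $x+z\in U$. The second item is~\eqref{eq:com} with $x=x'$ for $U$, and with $y=y'$ for $D$.
\end{proof}

Positive steps can only be chained while the walk stays in $\N^k$. The next lemma lets us ensure this.

\begin{lemma}\label{lem:order}
Suppose $\sum_ia_iv_i=0$, where the $a_i$ are positive integers. The multiset with $a_i$ copies of each $v_i$ can be ordered, starting with any chosen $v_i$, so that every partial sum has the form $\sum_i\delta_iv_i$ with $0\leq\delta_i\leq1$.
\end{lemma}
\begin{proof}
Give the copies of $v_i$ the times $0,1/a_i,\dots,(a_i-1)/a_i$. Sort them by time, putting the chosen vector first among those of time $0$. A prefix ending at time $\tau$ contains $n_i$ copies of $v_i$, where $\tau a_i\leq n_i\leq\tau a_i+1$. Its sum is $\sum_i(n_i-\tau a_i)v_i$.
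\end{proof}

\subsection{Proof of Lemma~\ref{lem:scales}}\label{app:scales}

Suppose that $q_0,\dots,q_k$ are such vectors. Write $U=U_\lambda$, $t=t_\lambda$, $m=h^2$ and $\Delta=(2M)^k$.

The $q_i$ lie in a space of dimension $k-1$, so there is a least $n\leq k$ such that $q_0,\dots,q_n$ are affinely dependent. The vectors $v_i=(q_i-q_0)/m$ are integral. Apply Cramer's rule to the vectors $q_i-q_0$, whose norms are at most $2M$. It gives integers $a_i$ with
\[
\sum_{i=1}^na_iv_i=0\;,\qquad a_n>0\;,\qquad|a_i|\leq\Delta\;.
\]

Let $T=t(q_{n-1})$. For $i<n$ we have $q_i\in D$ and $q_i+mTe_c\in U$. Also $q_n+m(k\Delta+1)Te_c\in D$, because $m(k\Delta+1)\leq8k^3\Delta$. By Lemma~\ref{lem:pos}, the steps
\begin{equation}\label{eq:steps}
\pm v_i-Te_c\quad(1\leq i<n)\qquad\text{and}\qquad v_n+k\Delta Te_c
\end{equation}
never leave $D$, as long as they stay in $\N^k$.

Take a list of $h$ vectors among $q_0,\dots,q_n$ in which each of them occurs, and let $p$ be its average. The point $p$ is obtained by repeatedly taking integer midpoints. So Lemma~\ref{lem:pos} gives $p\in D$ and $p+t(q_n)e_c\in U$. Let $s$ be the greatest integer with $p+se_c\in D$.

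We walk from $p+se_c$. For each $i$ we take $|a_i|$ steps~\eqref{eq:steps} in the direction $\operatorname{sign}(a_i)v_i$. We order these directions by Lemma~\ref{lem:order}, starting with $v_n$. Outside coordinate $c$, each position has the form $p+\sum_i\delta_iv_i$ with $|\delta_i|\leq1$, and so it is at least
\[
\frac1h\sum_{i=0}^nq_i-\frac1{h^2}\Bigl(nq_0+\sum_{i=1}^nq_i\Bigr)\geq0\;.
\]
In coordinate $c$, the first step gains $k\Delta T$, and all the losses together are at most $(k-1)\Delta T$. The walk thus stays in $\N^k$, and hence in $D$. It ends at $p+s'e_c$ with $s'>s$, which contradicts the choice of $s$.\qed

\subsection{Proof of Lemma~\ref{lem:cell}}\label{app:cell}

If $U\cap C$ or $D\cap C$ is empty, a constant form will do. Otherwise, we first show that their convex hulls are disjoint.

If they met, $0$ would be a convex combination of differences $u-d$ with $u\in U\cap C$ and $d\in D\cap C$. By Carath\'eodory's theorem there would be at most $k+1$ such differences $v_i=u_i-d_i$, and positive integers $a_i$, with $\sum_ia_iv_i=0$. Each $v_i$ is positive by Lemma~\ref{lem:pos}. Walk from $d_1$ in the order given by Lemma~\ref{lem:order}, starting with $v_1$. In a coordinate where $C$ has the interval $[\alpha,\beta]$, every position is at least $\alpha-(k+1)(\beta-\alpha)\geq0$. So the walk stays in $\N^k$. It enters $U$ at its first step and cannot leave it, yet it ends at $d_1\in D$. This is a contradiction.

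The hulls are therefore strictly separated. Hence the linear system
\[
\ell(u)\geq0\quad(u\in U\cap C)\;,\qquad\ell(d)\leq-1\quad(d\in D\cap C)
\]
in the $k+1$ coefficients of $\ell$ is feasible. Its entries are at most $H_k$ in absolute value. By Cramer's rule applied to a minimal face, it has a solution whose numerators and common denominator are subdeterminants of order at most $k+1$. Multiplying by the absolute value of the denominator gives integer coefficients bounded by $(k+1)!\,H_k^{k+1}$.\qed

\end{document}
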